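\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\eGHK}{\mathrm{eGHK}}
\newcommand{\dd}{^{\mathrm{d}}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ex}[thm]{Example}
\newtheorem{quest}[thm]{Question}
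\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newenvironment{desc}{\renewcommand{\proofname}{Description}\begin{proof}}{\end{proof}}

\begin{document}

\title{Rigidity of Approximate Categoricity in Continuous Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hanson suggested that a separably categorical theory cannot be approximately categorical in an uncountable density without being exactly categorical there. We prove this for every distortion system and every countable theory that interprets an infinite discrete structure without parameters, which includes all classical and all non-compact ultrametric theories. The main step shows that every element of such a theory is algebraic over discrete imaginaries. We also prove, for arbitrary countable theories, that inseparable categoricity up to the elementary Gromov-Hausdorff-Kadets distance is ordinary inseparable categoricity. Morley's theorem therefore holds in both settings. Finally, we give an approximately uncountably categorical theory that is not superstable and has orthogonal non-trivial minimal types. These results answer four questions of Hanson.
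\end{abstract}

\maketitle

\section*{Introduction}

Morley's categoricity theorem was extended to continuous logic by Ben Yaacov \cite{BYcat} and by Shelah and Usvyatsov \cite{SU}. Metric structures, however, are often compared by a distance, such as the Gromov-Hausdorff, Lipschitz, or Banach-Mazur distance, and two structures at distance zero need not be isomorphic. Ben Yaacov's perturbation systems \cite{BYpert} and Hanson's more general distortion systems \cite{HanIso} put these distances in a common framework. In \cite{Han}, Hanson studied the resulting notion of $\Delta$-$\kappa$-categoricity, where $\Delta$ is a distortion system. His examples show that for uncountable $\kappa$ it is much weaker than $\kappa$-categoricity.

None of the examples separating the two notions is separably categorical, and Hanson suggested that this reflects a general phenomenon. He verified it for discrete theories that eliminate quantifiers in a finite language, and he left it open even for classical theories \cite[Question 3.40]{Han}.

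Our main result, Theorem \ref{thm:main}, proves the phenomenon for every countable theory that interprets an infinite discrete structure without parameters. If such a theory is $\omega$-categorical and is $\Delta$-$\kappa$-categorical for one $\Delta$ and one uncountable $\kappa$, then it is totally categorical. For an $\omega$-categorical theory the hypothesis says that the automorphism group of the separable model has an open subgroup of infinite index.

The proof has two parts. Small distortions induce exact isomorphisms between finite pieces of the discrete imaginary sorts, and the theorem of Cherlin, Harrington, and Lachlan \cite{CHL} then shows that these sorts are saturated. The second part recovers the whole metric structure from its discrete sorts. We show that in any stable $\omega$-categorical theory, a strong type over the discrete imaginaries algebraic over its realization is orthogonal to all discrete sorts (Proposition \ref{prop:foreign}). A two-cardinal argument then forces every such type to be algebraic.

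Our second result, Theorem \ref{thm:eGHK}, needs no structural hypothesis. It says that categoricity in an uncountable density up to the elementary Gromov-Hausdorff-Kadets distance implies exact categoricity. This answers \cite[Question 3.17]{Han}. Hanson had proved the separable analog, and had settled the inseparable case for theories with totally disconnected type spaces. We end with a theory of modules that gives negative answers to \cite[Questions 3.50 and 3.51]{Han}, on unidimensionality and superstability.

We do not prove Hanson's phenomenon for all theories. The case we leave open is that of theories which have no infinite discrete sort and are not strongly finitely based (Question \ref{quest:left}). We also do not address categoricity transfer for arbitrary theories and distortion systems.

We refer to \cite{MTFMS} for continuous logic and to \cite{BU} for imaginaries and stability. Statements in \cite{Han} are numbered as in its November 2020 arXiv version.

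\begin{nota}
\hfill
\begin{itemize}
\item $T$ is a complete theory with non-compact models, in a countable and possibly many-sorted language. Models are small elementary submodels of a monster model $\fC$. The cardinal $\kappa$ is always uncountable, and `density' means density character.
\item Imaginary sorts are closed under countable products and under quotients by definable pseudo-metrics. Finite products carry the maximum metric. The operators $\dcl$ and $\acl$ include imaginaries, and a model is understood to contain its imaginaries. Any set of imaginaries in a separable model is interdefinable with a countable subset, and hence with a single imaginary.
\item An \emph{orbit} is the set $X$ of realizations in $\fC$ of a complete type over $\varnothing$, in any sort. We write $X(\fM)$ for the part of $X$ lying in $\fM$.
\item A \emph{$\delta$-chain} is a finite sequence in which consecutive points are at distance less than $\delta$. The \emph{$\delta$-components} of a metric space are the classes of the relation of being joined by a $\delta$-chain in that space.
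\end{itemize}
\end{nota}

\section{Distortion Systems and Stability}

We need only a small part of the machinery of \cite{HanIso,Han}.

\begin{defn}
A \emph{distortion system} for $T$ is a set $\Delta$ of formulas that separates types and is closed under changes of variables, quantifiers, $1$-Lipschitz connectives, equivalence modulo $T$, and uniform limits.

An \emph{almost correlation} between models $\fM$ and $\fN$ is a total and surjective relation $R$ between dense sub-pre-structures of $\fM$ and $\fN$. Its \emph{distortion} is
$$\dis_\Delta(R)=\sup\{|\varphi(\bar m)-\varphi(\bar n)| : \varphi\in\Delta,\ (\bar m,\bar n)\in R\}.$$
The theory $T$ is \emph{$\Delta$-$\kappa$-categorical} if any two of its models of density $\kappa$ admit almost correlations of arbitrarily small distortion.
\end{defn}

\begin{fact}\label{fact:dist}
Let $\Delta$ be a distortion system for $T$.
\begin{itemize}
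\item[(i)] For each formula $\varphi$ in finitely many variables and each $\e>0$, there is $\eta>0$ such that $|\varphi(\bar m)-\varphi(\bar n)|<\e$ whenever $(\bar m,\bar n)\in R$ and $\dis_\Delta(R)<\eta$ \cite[Proposition 1.4 and Fact 2.4]{Han}.
\item[(ii)] If $T$ is $\Delta$-$\kappa$-categorical, then $T$ is stable \cite[Proposition 3.24 and Corollary 3.27]{Han}.
\end{itemize}
\end{fact}

The next fact comes from the Ehrenfeucht-Mostowski construction.

\begin{fact}[{\cite[Proposition 3.37]{BYcat}; see also \cite[Proposition 3.26]{Han}}]\label{fact:thin}
For each finite tuple of variables $x$ and each $\kappa$, there is a model of density $\kappa$ that is \emph{thin in $x$}: over each of its countable subsets, the types in $x$ that it realizes form a $d$-separable set.
\end{fact}

In stable theories we use the forking calculus freely. Types over algebraically closed sets are stationary, and their global non-forking extensions are definable over those sets. A type does not fork over a model if and only if it is a limit of types of tuples from that model. Definable sets are stably embedded. In particular, a type over a model $\fM$ that concentrates on a $\varnothing$-definable set $X$ is determined by its restriction to $X(\fM)$.

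The following lemma is the metric form of Lachlan's construction of locally atomic models \cite{Lac}. We include the proof for completeness.

\begin{lem}\label{lem:dom}
Let $T$ be stable, let $\fB$ be a model, and let $A\supseteq\fB$ be a set of real elements. There is a model $\fN\supseteq A$, of the same density as $A$, such that $y\ind_{\fB}A$ implies $y\ind_{\fB}\fN$ for every imaginary $y$.
\end{lem}

\begin{proof}
Call an open set $U\subseteq S_1(A)$ \emph{$(\varphi,\e)$-small} if $|\varphi(p,c)-\varphi(q,c)|\leq\e$ for all $p,q\in U$ and all tuples $c$ from $A$. Every non-empty open set has a non-empty $(\varphi,\e)$-small subset. Otherwise repeated splitting would give continuum many $\e$-separated $\varphi$-types over a countable set, contradicting stability. Call $p$ \emph{locally isolated} if it has a $(\varphi,\e)$-small neighborhood for all $\varphi$ and $\e$. It is enough to consider countably many pairs $(\varphi,\e)$, so locally isolated types are dense by the Baire category theorem.

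Suppose that $p=\tp(a/A)$ is locally isolated and that $y\ind_{\fB}A$. We claim that $y\ind_{\fB}Aa$. By extension, $y$ is definable from a real tuple that is independent from $A$ over $\fB$, so we may assume that $y$ is a finite real tuple. Fix $\varphi(x,z,w)$, a tuple $c$ from $A$, and $\e>0$. Choose a $[0,1]$-valued $A$-formula $\theta(x)$ that equals $1$ at $p$ and vanishes outside a $(\varphi,\e)$-small set. The $A$-formula
$$\chi(w)=\sup_{x,x'}\ \theta(x)\,\theta(x')\,|\varphi(x,c,w)-\varphi(x',c,w)|$$
is at most $\e$ on $\fB$, and hence $\chi(y)\leq\e$. It follows that $p$ has only one extension to $Ay$. Thus $a\ind_A y$, and the claim follows by transitivity.

Now add witnesses for the Tarski-Vaught test one at a time, each realizing a locally isolated type over the set built so far. Independence passes to unions of chains and to metric closures, so the resulting model is as required.
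\end{proof}

\section{Discrete Imaginaries}\label{sec:disc}

Throughout this section $T$ is $\omega$-categorical. By the Ryll-Nardzewski theorem \cite[Section 12]{MTFMS}, the space of types over $\varnothing$ in any sort is metrically compact, and its metric and logic topologies agree. In particular every orbit is a definable set.

\begin{defn}
An orbit is \emph{discrete} if the distances between its distinct points are bounded away from $0$. An imaginary is \emph{discrete} if its orbit is. For any set $A$, let $A\dd$ be the set of discrete imaginaries in $\acl(A)$.
\end{defn}

If $e\in\dcl(a)$ is discrete, then the definable function from the orbit of $a$ to the orbit of $e$ is uniformly continuous. It is therefore constant on $\delta$-components for some $\delta>0$. We use this observation repeatedly.

\begin{lem}\label{lem:basic}
Let $X$ be an orbit and let $\delta>0$.
\begin{itemize}
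\item[(i)] There is $L<\omega$ such that any two points in the same $\delta$-component of $X$ are joined by a $\delta$-chain in $X$ with at most $L$ steps.
\item[(ii)] If $E$ is an invariant equivalence relation on $X$ that contains all pairs at distance less than $\delta$, then each $E$-class is coded by a discrete imaginary.
\item[(iii)] A finite product of discrete orbits is a finite union of discrete orbits. In particular, the indicator function of any invariant relation on the product is the restriction of a formula.
\end{itemize}
\end{lem}

\begin{proof}
\emph{(i):} Suppose that two pairs from $X$ have types at distance less than $\delta$. If the first is joined by a chain with $\ell$ steps, then the second is joined by a chain with $\ell+2$ steps. The set of types of joined pairs is totally bounded, so a uniform bound exists.

\emph{(ii):} The type of an $E$-related pair and the type of an unrelated pair are at distance at least $\delta$. So some formula $\chi$ equals $0$ on $E$ and $1$ on $X^2\setminus E$. The function
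$$z\mapsto\inf_{x'\in X}\bigl(d(z,x')+\chi(x',x)\bigr)$$
depends only on the class of $x$. The functions attached to two different classes differ by at least $\min(\delta,1)$ at some point. The canonical parameter of this function is the required code.

\emph{(iii):} Distinct tuples in the product are uniformly separated, and hence so are distinct types of such tuples. By metric compactness there are finitely many of these types.
\end{proof}

By (ii) and (iii), finite tuples of discrete imaginaries are discrete, and finite subsets of a discrete orbit have discrete codes.

The stabilizer of a discrete imaginary in the separable model $\fM$ is an open subgroup of $\mathrm{Aut}(\fM)$. Conversely, suppose that a subgroup $V$ contains all automorphisms that move a finite tuple $a$ by less than $\delta$. By approximate homogeneity, $gV=hV$ whenever $ga$ and $ha$ lie in the same $\delta$-component of the orbit of $a$. Thus $T$ has an infinite discrete orbit if and only if $\mathrm{Aut}(\fM)$ has an open subgroup of infinite index.

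\begin{defn}
For a discrete orbit $X$, let $X^*$ be the classical structure on $X$ with a symbol for each invariant relation. For a model $\fN$, let $X^*(\fN)$ be the substructure on $X(\fN)$. A \emph{finite reduct} of a structure is its reduct to a finite sublanguage.
\end{defn}

By Lemma \ref{lem:basic}(iii), the theory of $X^*$ is countable, has finitely many $n$-types for each $n$, and eliminates quantifiers. It is stable if $T$ is. The structure $X^*$ is a monster model for this theory, and $X^*(\fN)\preceq X^*$ because $X$ is definable.

\begin{lem}\label{lem:transfer}
Let $\Delta$ be a distortion system, $X$ a discrete orbit, and $\sigma$ a finite set of symbols of $X^*$. There is $\eta>0$ such that, whenever $\fN$ and $\fN'$ admit an almost correlation of distortion less than $\eta$, the $\sigma$-reducts of $X^*(\fN)$ and $X^*(\fN')$ are isomorphic.
\end{lem}

\begin{proof}
An element of $X$ is definable from a countable real tuple. By uniform continuity in the product metric, it is definable from a finite part of that tuple. So there are an orbit $P$ of finite real tuples, a definable surjection $f:P\to X$, and $\delta>0$ such that $f$ takes the same value at any two points at distance at most $4\delta$.

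Extend $f$ to $P'=\{x: d(x,P)\leq\delta\}$ by using the value at any point of $P$ within $\delta$ of $x$. The extension is invariant, and it takes the same value at any two points at distance at most $2\delta$. Let $S$ be either a symbol in $\sigma$ or equality. On $(P')^k$, the truth value of $S(f(x_1),\dots,f(x_k))$ is a metrically locally constant function of the type of $(x_1,\dots,x_k)$. It is therefore given by a formula $\varphi_S$. By Fact \ref{fact:dist}(i), choose $\eta$ so that distortion less than $\eta$ changes each $\varphi_S$ by less than $1$, and changes $d(x,P)$ by less than $\delta/2$.

Given such an almost correlation $R$, let
$$h=\{(f(x),f(x')) : (x,x')\in R \text{ and } x,x'\in P'\}.$$
By the choice of $\eta$, $h$ is a partial $\sigma$-isomorphism from $X^*(\fN)$ to $X^*(\fN')$. Let $y\in X(\fN)$. Since $P$ is definable and $X$ is discrete, $y=f(x_0)$ for some $x_0\in P(\fN)$. Choose $(x,x')\in R$ with $d(x,x_0)<\delta/2$. Then $x,x'\in P'$ and $f(x)=y$. So $h$ is total, and by symmetry it is surjective.
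\end{proof}

\subsection{Recovering a Structure from Its Discrete Part}

We first show that forking with a discrete imaginary is always witnessed by discrete imaginaries.

\begin{lem}\label{lem:base}
Suppose that $T$ is stable. Then $y\ind_{A\dd}A$ for every discrete $y$ and every set $A$.
\end{lem}

\begin{proof}
Let $X$ be the orbit of $y$, let $r$ be the global non-forking extension of $\tp(y/\acl(A))$, and let $r_0$ be the restriction of $r$ to $X$. Then $r_0$ is a definable type of the classical structure $X^*$. Its definitions are subsets of powers of $X$ defined with parameters in $X$, so they have discrete codes by Lemma \ref{lem:basic}. An automorphism of $\fC$ fixes all these codes if and only if it fixes $r_0$. By stable embeddedness, this happens if and only if it fixes $r$. Since $r$ is $\acl(A)$-invariant, the codes belong to $A\dd$. Hence $r$ is $A\dd$-invariant.
\end{proof}

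The next proposition is the main technical step. Its proof begins with the standard device of passing to germs of definable functions (see \cite{Pil}). The difficulty is that the germs are discrete only over $\acl(a\dd)$, and elements of this set can vary continuously. The germs thus behave like the sheets of a covering space. We use Lemma \ref{lem:basic}(i) to bound the number of sheets.

\begin{prop}\label{prop:foreign}
Suppose that $T$ is stable. Let $a$ be a real element, let $C=\acl(a\dd)$, and let $\fB\supseteq C$ be a separable model with $a\ind_C\fB$. Then $a\ind_{\fB}y$ for every discrete $y$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:base}, it suffices to show that every discrete $e\in\acl(\fB a)$ lies in $\fB$. Such an $e$ has finitely many conjugates over $\fB a$. Replacing $e$ by the code of that finite set, we may assume that $e\in\dcl(\fB a)$.

Let $b$ and $c$ be imaginaries interdefinable with $\fB$ and $C$, respectively. Write $e=f(a,b)$, where $f$ is a definable function on the orbit of $(a,b)$. Let $X$ be the orbit of $(a,c)$, and write its points as $x=(a_x,c_x)$.

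\emph{Step 1: Germs.} Let $s$ be the global non-forking extension of $\tp(b/C)$. It is definable over $c$, so each $x\in X$ determines a conjugate $s_x$ of $s$, which depends only on $c_x$. Since $a\ind_C b$, we have $(a_x,b')\equiv(a,b)$ whenever $b'$ realizes $s_x|x$. For $x,x'\in X$ with $c_x=c_{x'}$, define
$$x\sim x' \iff f(a_x,b')=f(a_{x'},b') \text{ for } b'\models s_x|xx'.$$
This is an equivalence relation on each fiber of the map $x\mapsto c_x$.

The set of triples $(x,x',b')$ with $c_x=c_{x'}$ and $b'\models s_x|xx'$ is type-definable over $\varnothing$, because $s$ is definable. On this set, both equality and inequality of the two values of $f$ are closed conditions, because $e$ is discrete. Projecting, we find that $\sim$ is clopen in the space of types of pairs with $c_x=c_{x'}$. By the Tietze extension theorem there is a formula $\rho(x,x')$ which, on such pairs, equals $0$ if $x\sim x'$ and equals $1$ otherwise.

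For arbitrary $x,x'\in X$, write $x\approx x'$ if $\rho(x,x')<\frac12$. There is $\eta>0$ with the following two properties.
\begin{itemize}
\item[(a)] If $d(x,x')\leq\eta$, then $x\approx x'$.
\item[(b)] The relation $\approx$ is an equivalence relation on any subset of $X$ whose $c$-coordinates form a set of diameter at most $3\eta$.
\end{itemize}
Property (a) holds for small $\eta$ because $\rho$ is uniformly continuous and $\rho(x,x)=0$. If (b) failed for every $\eta$, then compactness would give a failure of symmetry or transitivity inside a single fiber. Here we use that $\rho$ takes only the values $0$ and $1$ on a fiber. No such failure exists, since $\approx$ agrees with $\sim$ there.

\emph{Step 2: There are finitely many germs over $c$.} The conjugates of $c$ over $a\dd$ form a compact set. By compactness, there is a finite tuple $e_0$ from $a\dd$ such that the conjugates of $c$ over $e_0$ contain no infinite $\frac{\eta}{2}$-separated set. These conjugates can therefore be partitioned into finitely many sets $P_1,\dots,P_m$ of diameter at most $\eta$.

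The tuple $e_0$ is discrete and belongs to $\dcl(c)$. Choose $\gamma\in(0,\eta]$ so that the corresponding function on $X$ is constant on $\gamma$-components. Let $Y$ be the $\gamma$-component of $(a,c)$ in $X$. For each $x\in Y$, the element $c_x$ is conjugate to $c$ over $e_0$. So $Y$ is partitioned into the sets $Y_i=\{x\in Y: c_x\in P_i\}$. By (b), $\approx$ is an equivalence relation on each $Y_i$. Call its classes \emph{cells}, and call two cells \emph{adjacent} if they contain points at distance less than $\gamma$.

Each cell is adjacent to at most one cell in each $Y_j$. To see this, let $x_1,x_2$ lie in one cell, and let $x_1',x_2'\in Y_j$ satisfy $d(x_k,x_k')<\gamma$ for $k=1,2$. The $c$-coordinates of these four points form a set of diameter at most $3\eta$. By (a) we have $x_1'\approx x_1\approx x_2\approx x_2'$, and so $x_1'\approx x_2'$ by (b).

Thus each cell is adjacent to at most $m$ cells. By Lemma \ref{lem:basic}(i), there is $L$ such that every cell is reached from the cell of $(a,c)$ in at most $L$ steps. Hence there are finitely many cells.

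By Lemma \ref{lem:basic}(ii), $Y$ has a discrete code. This code lies in $\dcl(a,c)\subseteq\acl(a)$, so it lies in $C$. Consequently the whole fiber of $X$ over $c$ is contained in $Y$. It follows that $\sim$ has finitely many classes on this fiber.

\emph{Step 3: Conclusion.} Suppose that $e\notin\fB$, and let $(a_i)_{i<\omega}$ be a Morley sequence in $\tp(a/\fB)$. The elements $f(a_i,b)$ are independent over $\fB$ and lie outside $\fB$, so they are pairwise distinct. We also have $b\ind_C(a_i)_{i<\omega}$, so $b$ realizes the restriction of $s$ to $C\cup\{a_i:i<\omega\}$. The points $(a_i,c)$ are therefore pairwise inequivalent under $\sim$. This contradicts Step 2.
\end{proof}

\begin{prop}\label{prop:cover}
Suppose that $T$ is stable, and that there is a discrete orbit $X$ such that $X(\fN)$ is uncountable for every model $\fN$ of density $\kappa$. Then $a\in\acl(a\dd)$ for every real element $a$.
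\end{prop}

\begin{proof}
Suppose that $a\notin C=\acl(a\dd)$. Choose a separable model $\fB\supseteq C$ with $a\ind_C\fB$, and let $I=(a_i)_{i<\kappa}$ be a Morley sequence in $\tp(a/\fB)$. This type is not algebraic, so $I$ is uniformly separated. Each $a_i$ is conjugate to $a$ over $C$, so $\acl(a_i\dd)=C$.

Let $y$ be discrete, let $i<\kappa$, and let $F$ be a finite set of terms of $I$ preceding $a_i$. Choose a separable model $\fB'\supseteq\fB F$ with $a_i\ind_{\fB F}\fB'$. Then $a_i\ind_C\fB'$, so Proposition \ref{prop:foreign} gives $a_i\ind_{\fB'}y$. Hence $a_i\ind_C\fB'y$, and in particular $a_i\ind_{\fB F}y$. By induction on finite subsets of $I$, we get $y\ind_{\fB}I$.

Apply Lemma \ref{lem:dom} to $\fB\cup I$ to obtain a model $\fN$ of density $\kappa$. Every $y\in X(\fN)$ is independent from $\fN$ over $\fB$, and so belongs to $\fB$. Thus $X(\fN)=X(\fB)$ is countable, contradicting the hypothesis.
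\end{proof}

\section{Approximate Categoricity}

\subsection{Separably Categorical Theories}

We need two classical results. A set definable with parameters is \emph{weakly normal} if every infinite family of distinct conjugates of it has empty intersection.

\begin{fact}\label{fact:classical}
Let $T_0$ be a countable stable classical theory.
\begin{itemize}
\item[(i)] If $T_0$ is $\omega$-categorical, then it is $\omega$-stable if and only if it is one-based. In that case every finitary type has finite $U$-rank \textup{(}\cite{CHL}; see \cite{Pil} and \cite[Proposition 3.12]{BBH}\textup{)}.
\item[(ii)] $T_0$ is one-based if and only if every definable set is a Boolean combination of weakly normal sets \cite{HP}.
\end{itemize}
\end{fact}

\begin{prop}\label{prop:sat}
Suppose that $T$ is $\omega$-categorical and $\Delta$-$\kappa$-categorical, and let $X$ be a discrete orbit. Then $X^*(\fN)$ is $\kappa$-saturated for every model $\fN$ of density $\kappa$.
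\end{prop}

\begin{proof}
We may assume that $X$ is infinite. By Lemma \ref{lem:transfer}, the isomorphism type of each finite reduct of $X^*(\fN)$ is the same for all models $\fN$ of density $\kappa$.

We first show that every finite reduct of $X^*$ is $\omega$-stable. Let $f:P\to X$ be as in the proof of Lemma \ref{lem:transfer}. Let $\fN_0$ be a model of density $\kappa$ that is thin in the variables of $P$. If two points of $P$ have sufficiently close types over a set, then their images under $f$ have the same type over that set. So $X^*(\fN_0)$ realizes only countably many $1$-types over each countable subset. Suppose that some finite reduct of $X^*$ had uncountably many $1$-types over a countable set. We could put this set, together with realizations of $\aleph_1$ of the types, into a model of density $\kappa$. The corresponding reduct could not be isomorphic to that of $X^*(\fN_0)$, a contradiction.

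By Fact \ref{fact:classical}(i), every finite reduct of $X^*$ is one-based. Any set definable in $X^*$ is definable in a finite reduct, and there it is a Boolean combination of weakly normal sets. These sets remain weakly normal in $X^*$, since expanding the language can only remove conjugates. By Fact \ref{fact:classical}, $X^*$ is one-based, $\omega$-stable, and of finite rank.

Using an elementary chain of length $\omega$, build a model $\fN_1$ of density $\kappa$ such that every infinite set definable with parameters in $X^*(\fN_1)^{\mathrm{eq}}$ has cardinality $\kappa$. Completing the union of the chain adds no points to $X$, because $X$ is definable and discrete. Each of these definable sets involves only finitely many symbols. So the same property holds in $\mathfrak{Y}=X^*(\fN)^{\mathrm{eq}}$ for every $\fN$ of density $\kappa$.

The rest of the argument takes place in the classical theory of $X^*$. Let $A\subseteq\mathfrak{Y}$ be algebraically closed with $|A|<\kappa$. We show by induction on $U(y/A)$ that $\tp(y/A)$ is realized in $\mathfrak{Y}$. This is clear when the rank is $0$. Otherwise choose an algebraically closed $A'\supseteq A$ with $U(y/A')=U(y/A)-1$, and let $z$ be the canonical base of $\tp(y/A')$. By one-basedness $z\in\acl(y)$, so additivity of rank gives $U(z/A)=1$.

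The type $\tp(z/A)$ is the unique non-forking extension of its restriction to some finite subset of $A$. That restriction is isolated by a formula $\psi$. Its forking extensions are algebraic, so every solution of $\psi$ outside $A$ realizes $\tp(z/A)$. Since $\psi$ has $\kappa$ solutions in $\mathfrak{Y}$, we may apply an automorphism over $A$ and assume that $z\in\mathfrak{Y}$. The induction hypothesis now applies to $\tp(y/\acl(Az))$.
\end{proof}

\begin{thm}\label{thm:main}
Let $T$ be an $\omega$-categorical theory with an infinite discrete orbit. If $T$ is $\Delta$-$\kappa$-categorical for some distortion system $\Delta$ and some uncountable $\kappa$, then $T$ is categorical in every infinite density. Moreover, every real element is algebraic over countably many discrete imaginaries.
\end{thm}

\begin{proof}
The theory $T$ is stable by Fact \ref{fact:dist}(ii). By Proposition \ref{prop:sat}, an infinite discrete orbit has uncountably many points in every model of density $\kappa$. Proposition \ref{prop:cover} therefore gives the last assertion.

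Let $\fN$ be a model of density $\kappa$, and let $A\subseteq\fN$ have size less than $\kappa$. We claim that $\fN$ realizes $\tp(y/A)$ for every discrete $y$. Let $X$ be the orbit of $y$, and choose $\fB\preceq\fN$ that contains $A$ and has density less than $\kappa$. Then $|X(\fB)|<\kappa$, so $\fN$ realizes $\tp(y/X(\fB))$ by Proposition \ref{prop:sat}. This type determines $\tp(y/\fB)$ by stable embeddedness, which proves the claim.

Now let $a$ be any real element, and choose discrete imaginaries $(e_n)_{n<\omega}$ over which $a$ is algebraic. Applying the claim $\omega$ times, we obtain an automorphism $g$ of $\fC$ that fixes $A$ and sends every $e_n$ into $\fN$. Then $g(a)\in\acl(\fN)=\fN$. So $\fN$ realizes $\tp(a/A)$.

Every model of density $\kappa$ is thus $\kappa$-saturated, and so $T$ is $\kappa$-categorical. By Morley's theorem for continuous logic \cite{BYcat,SU}, $T$ is categorical in every uncountable density.
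\end{proof}

A \emph{stratified language} is a language presented as an increasing union $\Lcal=\bigcup_{i<\omega}\Lcal_i$. Two $\Lcal$-structures are approximately isomorphic if their $\Lcal_i$-reducts are isomorphic for each $i$. For classical theories this notion is given by a distortion system \cite{HanIso}, and every real element is discrete. We obtain a negative answer to both parts of \cite[Question 3.40]{Han}.

\begin{cor}\label{cor:strat}
A classical $\omega$-categorical theory in a countable stratified language that is approximately $\omega_1$-categorical is totally categorical. In particular, this holds if every $T\upharpoonright\Lcal_i$ is $\omega_1$-categorical. \qed
\end{cor}

The next corollary concerns the two entries marked `Unknown' in the first row of \cite[Table 1]{Han}. It shows that they cannot be filled by a space with infinitely many $\delta$-components, such as a non-compact ultrametric space.

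\begin{cor}
Let $\fM$ be a separable $\omega$-categorical metric space with infinitely many $\delta$-components for some $\delta>0$. If its theory is categorical in an uncountable density up to the Gromov-Hausdorff distance or the Lipschitz distance, then it is totally categorical.
\end{cor}

\begin{proof}
By metric compactness of the type space, there are finitely many orbits whose union is $\delta$-dense in $\fM$. One of them, say $P$, meets infinitely many $\delta$-components of $\fM$. Since $P$ is definable, points of $P(\fM)$ that are joined by a $\delta$-chain in $P$ are joined by one in $P(\fM)$. So $P$ has infinitely many $\delta$-components. Their codes form an infinite discrete orbit by Lemma \ref{lem:basic}(ii), and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{The Elementary Gromov-Hausdorff-Kadets Distance}

We no longer assume that $T$ is $\omega$-categorical. The distortion system $\eGHK$ of \cite{HanIso} is generated by the formulas $\inf_{\bar y}(\varphi(\bar y)+d(\bar x,\bar y))$. The metric that it induces on types over $\varnothing$ is the usual metric $d$ (see \cite[Corollary 3.16]{Han} and its proof).

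Call two models \emph{$\e$-close} if every real element of either is at distance less than $\e$ from an element of the other. Suppose that $R$ is an almost correlation between $\fN$ and $\fN'$ with $\dis_{\eGHK}(R)=\eta<\e$. Any two finite tuples related by $R$ have types at distance at most $\eta$. By compactness, we can move $\fN'$ by an automorphism of $\fC$ so that all related elements are at distance at most $\eta$. Thus $\fN$ is $\e$-close to a copy of $\fN'$.

\begin{lem}\label{lem:close}
Let $T$ be stable, and let $\fN$ and $\fN'$ be $\e$-close. Fix a real variable $x$.
\begin{itemize}
\item[(i)] If $\fN'$ is thin in $x$ and $A\subseteq\fN$ is countable, then there is a $d$-separable set $\Sigma\subseteq S_x(A)$ such that every type in $S_x(A)$ realized in $\fN$ is within $\e$ of a member of $\Sigma$.
\item[(ii)] If $\fN'$ is $\lambda$-saturated, with $\lambda$ uncountable, and $A\subseteq\fN$ has size less than $\lambda$, then every $p\in S_x(A)$ is within $2\e$ of a type realized in $\fN$.
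\end{itemize}
\end{lem}

\begin{proof}
\emph{(i):} Let $\Sigma$ be the set of types over $A$ of elements of $\fN'$. We only need to show that $\Sigma$ is separable. By local character there is a separable $\fB\preceq\fN'$ with $A\ind_{\fB}\fN'$. For $b\in\fN'$, the type $\tp(b/\fB A)$ is then the non-forking extension of $\tp(b/\fB)$. Taking non-forking extensions does not increase $d$, because any pair of realizations can be moved over $\fB$ to be independent from $A$. So $\Sigma$ is a $1$-Lipschitz image of a separable set.

\emph{(ii):} Let $M_0$ be a dense subset, of size less than $\lambda$, of an elementary submodel of $\fN$ containing $A$. There is an ultrafilter $\mathcal U$ on $M_0$ with $p=\lim_{m\to\mathcal U}\tp(m/A)$. For each $m\in M_0$ choose $m'\in\fN'$ with $d(m,m')<\e$. By local character there is $\fB\preceq\fN'$, of density less than $\lambda$, that contains every $m'$ and satisfies $A\ind_{\fB}\fN'$.

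Let $(a,a')$ realize $\lim_{m\to\mathcal U}\tp(m,m'/\fB A)$. Then $a\models p$ and $d(a,a')\leq\e$. Also $a'\ind_{\fB}A$, since the type of $a'$ is a limit of types of elements of $\fB$. Choose $b'\in\fN'$ realizing $\tp(a'/\fB)$. We have $b'\ind_{\fB}A$ as well, so $b'\equiv_A a'$ by stationarity. Any $b\in\fN$ with $d(b,b')<\e$ satisfies $d(p,\tp(b/A))\leq2\e$.
\end{proof}

\begin{thm}\label{thm:eGHK}
If a countable theory $T$ is $\eGHK$-$\kappa$-categorical for some uncountable $\kappa$, then it is categorical in every uncountable density.
\end{thm}

\begin{proof}
The theory $T$ is stable by Fact \ref{fact:dist}(ii). Suppose that it is not $\omega$-stable. Then there are a countable set $A$, a number $\e>0$, and $\aleph_1$ types in some $S_x(A)$ at pairwise distance greater than $3\e$. Realize them in a model $\fN\supseteq A$ of density $\kappa$. By hypothesis and Fact \ref{fact:thin}, $\fN$ is $\e$-close to a model that is thin in $x$. This contradicts Lemma \ref{lem:close}(i).

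So $T$ is $\omega$-stable. For every regular uncountable $\lambda\leq\kappa$, it therefore has a $\lambda$-saturated model of density $\kappa$. Let $\fN$ be any model of density $\kappa$. For each such $\lambda$ and each $\e>0$, $\fN$ is $\e$-close to a $\lambda$-saturated model. By Lemma \ref{lem:close}(ii), $\fN$ realizes a $d$-dense set of $1$-types over each of its subsets of size less than $\kappa$.

This implies that $\fN$ is $\kappa$-saturated. Indeed, let $p$ be a type over such a subset $A$. Suppose that $b_n\in\fN$ is within $2^{-n}$ of a realization $a_n$ of $p$. Choose $b_{n+1}\in\fN$ within $2^{-n-1}$ of a realization $a_{n+1}$ of $\tp(a_n/Ab_n)$. The sequence $(b_n)$ is Cauchy, and its limit realizes $p$.

Hence $T$ is $\kappa$-categorical, and the conclusion follows from \cite{BYcat,SU}.
\end{proof}

\subsection{An Example and the Remaining Case}

The following example answers \cite[Questions 3.50 and 3.51]{Han} negatively. It also shows that Corollary \ref{cor:strat} fails if $\omega$-categoricity is weakened to approximate $\omega$-categoricity, even when every $T\upharpoonright\Lcal_n$ is totally categorical.

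\begin{ex}
A classical theory in a stratified language that is approximately categorical in every infinite cardinal, is not superstable, and has orthogonal minimal types with non-trivial geometry.
\end{ex}

\begin{desc}
Let $R_n$ be the ring of $2^n\times2^n$ matrices over $\mathbb{F}_2$, with matrix units $e_{s,t}$ indexed by binary strings of length $n$. Embed $R_n$ in $R_{n+1}$ by $e_{s,t}=e_{s0,t0}+e_{s1,t1}$, and let $R=\bigcup_nR_n$. Let $\Lcal_n$ be the language of $R_n$-modules, and let $T$ be the theory of non-zero $R$-modules.

A non-zero $R$-module has dimension at least $2^n$ for every $n$, so it is infinite. Every $R_n$-module is a direct sum of copies of one finite simple module. So each $T\upharpoonright\Lcal_n$ is totally categorical and eliminates quantifiers. It follows that $T$ is complete, eliminates quantifiers, and is approximately categorical in every infinite cardinal.

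The definable subgroups $V_s=e_{s,s}\fC$ are infinite and satisfy $V_s=V_{s0}\oplus V_{s1}$. Thus $V_0\supset V_{00}\supset\cdots$ is a descending chain with infinite indices, and $T$ is not superstable.

For $\eta\in2^\omega$, let $V_\eta=\bigcap_nV_{\eta\upharpoonright n}$. This group is infinite by compactness. Let $r\in R_n$ and $s=\eta\upharpoonright n$. Either $re_{s,s}=0$, or $e_{s,t}re_{s,s}=e_{s,s}$ for some $t$. So $r$ is either zero or injective on $V_\eta$. By quantifier elimination, $V_\eta$ has a unique non-algebraic global type $p_\eta$, which is therefore minimal. If $a$ and $b$ are independent realizations of $p_\eta$, then $a$, $b$, and $a+b$ are pairwise independent realizations that are jointly dependent. So the geometry of $p_\eta$ is non-trivial.

Finally, suppose that $\eta$ and $\nu$ differ in infinitely many places, and let $a\in V_\eta$ and $b\in V_\nu$. Given $r,r'\in R_n$, choose $k\geq n$ with $\eta(k)\neq\nu(k)$, and let
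$$f=\sum\{e_{u,u}: u\in2^{k+1},\ u(k)=\eta(k)\}.$$
Then $f$ commutes with $R_n$, $fa=a$, and $fb=0$. For any $c$, the equation $ra+r'b=c$ is therefore equivalent to the conjunction of $ra=fc$ and $r'b=(1-f)c$. Hence $p_\eta(x)\cup p_\nu(y)$ determines a complete type over every model. So $p_\eta$ and $p_\nu$ are orthogonal, and $T$ is not unidimensional.
\end{desc}

Some theories without an infinite discrete orbit can be handled directly. Following Ben Yaacov, Berenstein, and Henson \cite{BBH}, a stable theory is \emph{strongly finitely based} if, for types over any model, uniform convergence of each $\varphi$-definition implies convergence in $d$.

\begin{prop}
A strongly finitely based theory that is $\Delta$-$\kappa$-categorical is $\kappa$-categorical.
\end{prop}

\begin{proof}
Let $\fN$ have density $\kappa$, let $\fB\preceq\fN$ have smaller density, and let $p\in S_1(\fB)$. By \cite[Corollary 3.30 and Proposition 1.10(ii)]{Han}, for every $\eta>0$ there is a type $q_\eta\in S_1(\fB)$, realized in $\fN$, with the following property. Some correlation of distortion at most $\eta$ fixes a dense subset of $\fB$ and matches a realization of $p$ with a point within $\eta$ of a realization of $q_\eta$. By Fact \ref{fact:dist}(i), each $\varphi$-definition of $q_\eta$ converges uniformly to that of $p$ as $\eta\to0$. So $q_\eta\to p$ in $d$. As in the proof of Theorem \ref{thm:eGHK}, $\fN$ is $\kappa$-saturated.
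\end{proof}

A counterexample to Hanson's phenomenon must therefore fail to be strongly finitely based, and every open subgroup of the automorphism group of its separable model must have finite index. We have not been able to rule this out.

\begin{quest}\label{quest:left}
Suppose that $T$ is $\omega$-categorical and $\Delta$-$\kappa$-categorical, and that all of its discrete orbits are finite. Must $T$ be $\kappa$-categorical?
\end{quest}

\end{document}
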